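\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,bbm,hyperref}

\def\mes{\operatorname{mes}}
\def\cont{\operatorname{cont}}
\def\capa{\operatorname{cap}}
\def\Sym{\operatorname{Sym}}
\def\supp{\operatorname{supp}}
\def\dist{\operatorname{dist}}
\def\tr{\operatorname{tr}}
\def\im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{qn}[lemma]{Problem}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\title{Exceptional energies of general ergodic Schr\"odinger cocycles: Hausdorff measure and logarithmic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the energies at which the transfer matrices of an ergodic Schr\"odinger operator, with scalar or $W\times W$ matrix potential, do not grow at the Lyapunov rate. Only ergodicity and a logarithmic moment are assumed.

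We prove that the product of the $W$ largest singular values almost surely has Lyapunov growth outside a set of zero $\rho$-Hausdorff measure, whenever $\rho(t)/t$ is integrable at zero. This removes the large deviation hypothesis from a theorem of Goldsheid and Sodin and answers their question. The condition on $\rho$ is known to be sharp. The main tool is a maximal ergodic inequality for Hausdorff content.

We also show that the natural strengthening, convergence outside a set of zero logarithmic capacity, is false for every operator whose $W$-th Lyapunov exponent is positive on a set charged by the density of states. For the Anderson model the exceptional set has full capacity, as conjectured by Kleptsyn and Quintino.
\end{abstract}

\section{Introduction}

Fix $W\geq1$, a measure-preserving transformation $\mathbf T$ of a probability space $(\Omega,\mathcal B,\mathbb P)$, and a measurable map $\mathbf F:\Omega\to\Sym_W(\mathbb R)$. The potential $V_{n,\omega}=\mathbf F(\mathbf T^n\omega)$ gives rise to the transfer matrices
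\[
T_{n,\omega}(z)=\begin{pmatrix} z\mathbbm 1-V_{n,\omega}&-\mathbbm 1\\ \mathbbm 1&0\end{pmatrix},\qquad
\Phi_{n,\omega}(z)=T_{n,\omega}(z)\cdots T_{1,\omega}(z)\qquad(z\in\mathbb C).
\]
Write $s_1\geq\dots\geq s_{2W}$ for the singular values, and set
\[
\Gamma_{k,n,\omega}(z)=\frac1n\sum_{j=1}^k\log s_j(\Phi_{n,\omega}(z)),\qquad
\Gamma_k(z)=\gamma_1(z)+\dots+\gamma_k(z)=\lim_{n\to\infty}\mathbb E\,\Gamma_{k,n,\omega}(z).
\]
Under the assumption (\ref{eq:assum}) below, the Furstenberg--Kesten theorem \cite{FK} gives $\Gamma_{k,n,\omega}(z)\to\Gamma_k(z)$ almost surely, for each fixed $z$. We fix $\omega$ instead, and ask for the size of the sets
\[
\mathcal N_\omega=\{z\in\mathbb C:\Gamma_{W,n,\omega}(z)\not\to\Gamma_W(z)\},\qquad
\Lambda_\omega=\Big\{E\in\mathbb R:\liminf_{n\to\infty}\frac1n\log s_W(\Phi_{n,\omega}(E))=0\Big\}.
\]
For $W=1$, the first one consists of all $z$ at which $\frac1n\log\|\Phi_{n,\omega}(z)\|$ fails to converge to the Lyapunov exponent.

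\paragraph{Assumptions and background}
Our standing assumption is that
\begin{equation}\label{eq:assum}
\text{$\mathbf T$ is ergodic and $\mathbb E\log_+\|\mathbf F\|<\infty$.}
\end{equation}
Almost sure statements about the cocycle depend only on the law of the potential, so in proving them we may take $\mathbf T$ invertible. Let $H_\omega$ be the self-adjoint operator
\[
(H_\omega\psi)(n)=\psi(n+1)+V_{n,\omega}\psi(n)+\psi(n-1)
\]
on $\ell_2(\mathbb Z\to\mathbb C^W)$, and let $S$ be its almost sure spectrum. For a Borel set $B\subset\mathbb R$, let $\sigma_{j,\omega}(B)$ be the trace of the $(j,j)$ block of $\mathbbm 1_B(H_\omega)$. Thus $\sigma_{j,\omega}=\sigma_{0,\mathbf T^j\omega}$ is a measure of mass $W$, and $\kappa=\mathbb E\sigma_{0,\omega}$ is the density of states.

We use two results which go back to Craig and Simon \cite{CS,CS2}; for the present generality see \cite[Theorem 3, Remark 1.3 and Corollary 1.7]{GS}. The first is the Thouless formula
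\begin{equation}\label{eq:thouless}
\Gamma_W(z)=\int\log|z-x|\,d\kappa(x),\qquad z\in\mathbb C.
\end{equation}
The second is that, almost surely,
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\Gamma_{k,n,\omega}(z)\leq\Gamma_k(z)\qquad\text{for all $z\in\mathbb C$ and $1\leq k\leq W$.}
\end{equation}

\paragraph{Hausdorff measure of the exceptional set}
A gauge function is a continuous increasing function $\rho$ with $\rho(0)=0$, and $\mes_\rho$ is the associated Hausdorff measure. For bounded independent matrices in $\mathrm{SL}_2(\mathbb R)$ depending monotonically on a parameter, Gorodetski and Kleptsyn \cite{GK} proved that the exceptional parameters form a set of Hausdorff dimension zero. Goldsheid and Sodin \cite[Theorem 4]{GS} proved (\ref{eq:sW}) below for every $W$, assuming a locally uniform exponential large deviation estimate for the singular values. They asked \cite[Remark 1.6]{GS} whether (\ref{eq:assum}) alone suffices. In that generality, convergence was known in Hausdorff content \cite[Remark 1.6]{GS}, and quasi-everywhere along subsequences depending on $z$ (Simon \cite{Simon}; see \cite{GS,WZZ} for matrix potentials). Neither statement bounds even the dimension of $\mathcal N_\omega$.

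Our main result answers the question in the affirmative.

\begin{thm}\label{thm:rho}
Assume (\ref{eq:assum}), and let $\rho$ be a gauge function with
\begin{equation}\label{eq:dini}
\int_0^1\frac{\rho(t)}{t}\,dt<\infty.
\end{equation}
Then almost surely $\mathcal N_\omega\subset\mathbb R$ and $\mes_\rho\mathcal N_\omega=0$. In particular, almost surely
\begin{equation}\label{eq:sW}
\mes_\rho\Big\{z\in\mathbb C:\liminf_{n\to\infty}\frac1n\log s_W(\Phi_{n,\omega}(z))<\gamma_W(z)\Big\}=0.
\end{equation}
\end{thm}

The event of full probability is allowed to depend on $\rho$. Taking $\rho(t)=\log^{-2}(1/t)$ near zero, we see that $\mathcal N_\omega$ almost surely has dimension zero.

The condition (\ref{eq:dini}) is sharp. Indeed, for $W=1$ and independent potentials with a sufficiently regular density, Sodin \cite[Theorem 1]{So} showed that $\mes_\rho\mathcal N_\omega=\infty$ almost surely if $\rho(t)/t$ is non-increasing and not integrable.

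\begin{rmk}
Unique ergodicity does not allow one to replace ``almost surely'' with ``for every $\omega$'', either here or in \cite[Theorem 4]{GS}. Let $W=1$ and $E=2\cosh\gamma\in[3,4]$. The $q$-periodic potential with a single non-zero value $v$ per period has discriminant $2\cosh q\gamma-v\sinh q\gamma/\sinh\gamma$, which vanishes for some $v\in[0,4]$. Hence, for each $q$, the spectra of finitely many such potentials cover $[3,4]$. Concatenate pieces of these potentials, for $q=1,2,\dots$, with lengths growing fast enough. The resulting sequence $\omega$ has $\Lambda_\omega\supset[3,4]$, while the only invariant measure on its orbit closure is the point mass at the zero potential.
\end{rmk}

For $W=1$, Theorem~\ref{thm:rho} covers all the singular values. For $W>1$ it does not give the convergence of each of them separately. Our proof uses a relation between $\Gamma_{W,n,\omega}$ and the spectral measures, for which we have no substitute when $k<W$.

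\begin{qn}
Assume (\ref{eq:assum}) and let $k<W$. Is the set $\{z:\Gamma_{k,n,\omega}(z)\not\to\Gamma_k(z)\}$ almost surely of dimension zero?
\end{qn}

\paragraph{An ergodic inequality for Hausdorff content}
Ergodicity provides no rate of convergence, so the exceptional sets at different scales cannot simply be summed. We handle all the scales at once. Let $\cont_\rho B$ be the infimum of $\sum\rho(|I_\alpha|)$ over the countable coverings of $B\subset\mathbb R$ by intervals $I_\alpha$; it vanishes if and only if $\mes_\rho B=0$. Let $\mathcal D$ be the family of half-open dyadic intervals of length at most one, and let $\mathbb E^*$ denote upper expectation.

\begin{thm}\label{thm:max}
Let $f(E,\omega)=\sum_{J\in\mathcal D}c_J(\omega)\mathbbm 1_J(E)$, where the functions $c_J:\Omega\to[0,\infty)$ are integrable. Then for every gauge function $\rho$ and every $\lambda>0$
\[
\mathbb E^*\cont_\rho\Big\{E\in\mathbb R:\sup_{n\geq1}\frac1n\sum_{j=0}^{n-1}f(E,\mathbf T^j\omega)>\lambda\Big\}\leq\frac1\lambda\sum_{J\in\mathcal D}\rho(|J|)\,\mathbb Ec_J.
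\]
\end{thm}

For a single $J$ this follows from the classical maximal ergodic inequality. The point is that there is no loss in summing over $J$, although the classical inequality is only of weak type.

\paragraph{No quasi-everywhere convergence}
A set of zero logarithmic capacity is $\mes_\rho$-null for all $\rho$ satisfying (\ref{eq:dini}). One might therefore hope to improve Theorem~\ref{thm:rho} to $\capa\mathcal N_\omega=0$; see the discussion of \cite[Theorem 1.16]{Simon} in \cite{GS}. Here $\capa B$ is the supremum of
\[
e^{-I(\nu)},\qquad I(\nu)=\iint\log\frac1{|x-y|}\,d\nu(x)\,d\nu(y),
\]
over probability measures $\nu$ with compact support in $B$. Kleptsyn and Quintino \cite{KQ,Q} conjectured, on the basis of their results for model $G_\delta$ sets, that in the independent case the exceptional set has positive, and even full, capacity (see also \cite{So}).

We show that positivity requires no independence. It holds even for $\Lambda_\omega\cap\{\gamma_W>0\}$, which is contained in $\mathcal N_\omega$ by (\ref{eq:upper}). The set $\Lambda_\omega$ was previously known to be residual in $S$ \cite[Theorem 2]{GS}.

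\begin{thm}\label{thm:cap}
Assume (\ref{eq:assum}). Let $X\subset\mathbb R$ be compact, with $\kappa(X)>0$ and $\inf_X\gamma_W>0$. Then almost surely
\[
\capa(\Lambda_\omega\cap X)\geq\sup\big\{e^{-I(\nu)}:\ \nu\ll\kappa|_X,\ \nu(X)=1\big\}>0.
\]
In particular, if $\kappa\{\gamma_W>0\}>0$, then $\mathcal N_\omega$ almost surely has positive capacity.
\end{thm}

For the Anderson model, including Bernoulli potentials, this yields the conjecture in its stronger form.

\begin{cor}\label{cor:anderson}
Let $W=1$, and let $V_n$ be independent, identically distributed, bounded and non-constant. Then almost surely $\capa(\Lambda_\omega\cap I)=\capa I$ for every interval $I\subset S$.
\end{cor}

\section{Proof of Theorem~\ref{thm:rho}}\label{s:rho}

We use Theorem~\ref{thm:max}, which is proved independently in Section~\ref{s:max}. From now on we usually omit $\omega$ from the notation. Fix $R\geq1$ and put $\beta_j=\log(R+2+\|V_j\|)$. Then $\mathbb E\beta_0<\infty$, and $\|T_j(z)^{\pm1}\|\leq e^{\beta_j}$ for $|z|\leq R+1$. Let $H_{[1,n]}$ be the restriction of $H$ to $[1,n]$, and let
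\[
D_n(z)=\log|\det(z-H_{[1,n]})|,\qquad \Sigma_n=\sigma_1+\dots+\sigma_n.
\]
We first compare $D_n$ with the logarithmic potential of the ergodic sum $\Sigma_n$.

\begin{lemma}
We have $D_n\leq n\Gamma_{W,n}$ on $\mathbb C$. For $z\notin\mathbb R$,
\begin{equation}\label{eq:res}
D_n(z)\geq W\log|\im z|,\qquad \Big|\tr(H_{[1,n]}-z)^{-1}-\int\frac{d\Sigma_n(x)}{x-z}\Big|\leq\frac{8W}{|\im z|}.
\end{equation}
For $E\in[-R,R]$ and $0<y\leq1$,
\begin{gather}
\Big|D_n(E+i)-D_n(E+iy)-\int\log\frac{|E+i-x|}{|E+iy-x|}\,d\Sigma_n(x)\Big|\leq8W\log\frac1y,\label{eq:comp}\\
\int\log\frac{|E+i-x|}{|E+iy-x|}\,d\Sigma_n(x)\leq W\sum_{j=1}^n\beta_j+9W\log\frac1y.\label{eq:pot}
\end{gather}
\end{lemma}

\begin{proof}
The upper left $W\times W$ block of $\Phi_n(z)$ has determinant $\det(z-H_{[1,n]})$, whence $D_n\leq n\Gamma_{W,n}$. For $z\notin\mathbb R$, the inverse of this block is the $(1,n)$ block of $(z-H_{[1,n]})^{-1}$, and has norm at most $1/|\im z|$. This gives the first part of (\ref{eq:res}).

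Deleting the bonds $(0,1)$ and $(n,n+1)$ from $H$ changes its resolvent by an operator of rank at most $4W$ and norm at most $2/|\im z|$. Taking the trace over $[1,n]$ gives the second part of (\ref{eq:res}). Since $\partial_t\log|E+it-x|=\im(x-E-it)^{-1}$, integration over $y\leq t\leq1$ yields (\ref{eq:comp}). Finally, (\ref{eq:pot}) follows from (\ref{eq:comp}) and the bounds $D_n(E+iy)\geq W\log y$ and $D_n(E+i)\leq W\sum_{j\leq n}\beta_j$.
\end{proof}

By the ergodic theorem, almost surely $\Sigma_n/n\to\kappa$ weakly. By (\ref{eq:res}), the eigenvalue counting measure of $H_{[1,n]}$, divided by $n$, has the same limit. For non-real $z$ the function $\log|z-x|$ is continuous and bounded below on $\mathbb R$, so (\ref{eq:thouless}) gives, almost surely,
\begin{equation}\label{eq:nonreal}
\liminf_{n\to\infty}\frac1nD_n(z)\geq\Gamma_W(z)\qquad\text{for all }z\notin\mathbb R.
\end{equation}
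Together with (\ref{eq:upper}), this shows that $\mathcal N_\omega\subset\mathbb R$. It remains to bound $\Gamma_{W,n}(E)$ from below for $E\in[-R,R]$.

\paragraph{The singular part of the potential}
Let $u(x)=\log(|x+i|/|x|)$. We claim that almost surely, for all $E$ outside a $\mes_\rho$-null set,
\begin{equation}\label{eq:birk}
\limsup_{n\to\infty}\frac1n\int u(E-x)\,d\Sigma_n(x)\leq\int u(E-x)\,d\kappa(x)=\Gamma_W(E+i)-\Gamma_W(E).
\end{equation}
The truncation $u_m=\min(u,u(2^{-m}))$ is bounded and continuous. Hence, for every $E$,
\[
\lim_{n\to\infty}\frac1n\int u_m(E-x)\,d\Sigma_n(x)\leq\int u(E-x)\,d\kappa(x).
\]
Since $u$ is decreasing in $|x|$ and $u(x/2)\leq u(x)+\log2$, we have $u(x)-u_m(x)\leq\sum_{l\geq m}\mathbbm 1_{|x|\leq2^{-l}}$. Writing $3J$ for the union of $J\in\mathcal D$ and its two neighbours of the same length, we obtain
\[
\int(u-u_m)(E-x)\,d\sigma_{1,\omega}(x)\leq f_m(E,\omega):=\sum_{|J|\leq2^{-m}}\sigma_{1,\omega}(3J)\mathbbm 1_J(E).
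\]
Let $B_\lambda$ be the set of $E$ at which the left-hand side of (\ref{eq:birk}) exceeds the right-hand side by more than $\lambda$. For every $m$ and every $E\in B_\lambda$, some ergodic average of $f_m(E,\cdot)$ exceeds $\lambda$. By Theorem~\ref{thm:max},
\[
\mathbb E^*\cont_\rho B_\lambda\leq\frac1\lambda\sum_{|J|\leq2^{-m}}\rho(|J|)\kappa(3J)=\frac{3W}\lambda\sum_{l\geq m}\rho(2^{-l}).
\]
By (\ref{eq:dini}) this tends to zero as $m\to\infty$. Letting $\lambda\to0$ along a sequence proves the claim.

\paragraph{Passing to the real axis}
As in \cite[Section 4]{GS}, we first work along a geometric sequence. Fix $\epsilon\in(0,1)$ and let $n_l=\lceil(1+\epsilon)^l\rceil$. By (\ref{eq:dini}) and the monotonicity of $\rho$, the series $\sum_ln_l\,\rho(2e^{-\epsilon n_l})$ converges. Since $H_{[1,n]}$ has $nW$ eigenvalues, every $E$ outside a $\mes_\rho$-null set satisfies
\begin{equation}\label{eq:far}
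\dist(E,\operatorname{spec}H_{[1,n_l]})>e^{-\epsilon n_l}\qquad\text{for all large $l$.}
\end{equation}
Suppose that $E\in[-R,R]$ satisfies (\ref{eq:birk}) and (\ref{eq:far}). For large $n=n_l$ and $y=e^{-2\epsilon n}$, (\ref{eq:far}) gives $D_n(E+iy)-D_n(E)\leq nWe^{-2\epsilon n}$. Therefore, by (\ref{eq:comp}),
\[
n\Gamma_{W,n}(E)\geq D_n(E)\geq D_n(E+i)-\int u(E-x)\,d\Sigma_n(x)-16W\epsilon n-o(1).
\]
Now (\ref{eq:nonreal}) and (\ref{eq:birk}) imply that $\liminf_l\Gamma_{W,n_l}(E)\geq\Gamma_W(E)-16W\epsilon$.

For $n_{l-1}<n\leq n_l$, submultiplicativity and the inequality $\Gamma_{W,n}\geq0$ yield
\[
\Gamma_{W,n}(E)\geq\Gamma_{W,n_l}(E)-\frac W{n_l}\sum_{n_{l-1}<j\leq n_l}\beta_j.
\]
By the ergodic theorem, $\liminf_n\Gamma_{W,n}(E)\geq\Gamma_W(E)-W\epsilon(16+\mathbb E\beta_0)$. Letting $\epsilon\to0$ and $R\to\infty$ along sequences and using (\ref{eq:upper}), we conclude that $\mes_\rho\mathcal N_\omega=0$. Finally, $\frac1n\log s_W(\Phi_n)=\Gamma_{W,n}-\Gamma_{W-1,n}$, so (\ref{eq:sW}) follows from (\ref{eq:upper}). \qed

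\section{Proof of Theorem~\ref{thm:max}}\label{s:max}

We construct a non-linear map $h\mapsto Qh$ on integrable functions $h:\Omega\to[0,\infty)$ with the following properties:
\begin{enumerate}
\item[(a)] $0\leq Qh\leq\lambda$ and $Q0=0$;
\item[(b)] $Qh=\lambda$ wherever $\sup_n\frac1n\sum_{j<n}h\circ\mathbf T^j>\lambda$;
\item[(c)] if $h\leq h'$, then $Qh\leq Qh'$ and $\mathbb E(Qh'-Qh)\leq\mathbb E(h'-h)$.
\end{enumerate}
One may think of $Qh$ as the output of a stationary queue with input $h$ and service rate $\lambda$, as in Loynes \cite{Loy}. The recursion below is also the one in Garsia's proof \cite{Gar} of the maximal ergodic theorem. Put
\[
M_Nh=\max_{0\leq n\leq N}\sum_{j=0}^{n-1}(h\circ\mathbf T^j-\lambda),\qquad Q_Nh=\min\big(\lambda,\ h+(M_Nh)\circ\mathbf T\big).
\]
Both are non-decreasing in $N$ and in $h$. Let $Qh=\lim_NQ_Nh$; then (a) and the first part of (c) are clear. We have
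\[
M_{N+1}h=\big(h-\lambda+(M_Nh)\circ\mathbf T\big)_+.
\]
Thus $M_{N+1}h>0$ implies $Q_Nh=\lambda$, which proves (b). The same identity shows that
\[
Q_Nh=h+(M_Nh)\circ\mathbf T-M_{N+1}h.
\]
Taking expectations and Ces\`aro means, we get $\mathbb EQh=\mathbb Eh-\lim_N\frac1N\mathbb EM_Nh$. The last limit is non-decreasing in $h$, and (c) follows.

For $J\in\mathcal D$, let $h_J=\sum_{J'\supseteq J}c_{J'}$ and $h_J^-=h_J-c_J$. Thus $h_J^-$ is the function attached to the parent of $J$, or zero if $|J|=1$. Let $B_\omega$ be the set in the statement of the theorem. If $E\in B_\omega$, then by monotone convergence and (b) we have $Qh_J(\omega)=\lambda$ for all sufficiently short $J\ni E$. For $0<\theta<\lambda$, the longest $J\ni E$ with $Qh_J(\omega)>\theta$ belongs to the family
\[
\mathcal J_{\theta,\omega}=\{J\in\mathcal D:\ Qh_J^-(\omega)\leq\theta<Qh_J(\omega)\}.
\]
Hence each of these families covers $B_\omega$. Averaging over $\theta$, we obtain
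\[
\lambda\cont_\rho B_\omega\leq\int_0^\lambda\sum_{J\in\mathcal J_{\theta,\omega}}\rho(|J|)\,d\theta=\sum_{J\in\mathcal D}\rho(|J|)\big(Qh_J(\omega)-Qh_J^-(\omega)\big).
\]
By (c), the expectation of the right-hand side is at most $\sum_J\rho(|J|)\mathbb Ec_J$. \qed

\section{Proof of Theorem~\ref{thm:cap}}\label{s:cap}

Choose $R\geq1$ with $X\subset[-R,R]$, and define $\beta_j$ as in Section~\ref{s:rho}. Put
\[
\kappa_X=\kappa|_X,\qquad \eta=\inf_X\gamma_W>0,\qquad b=\mathbb E\beta_0+1.
\]

\paragraph{The energy space}
We recall some standard facts \cite[Chapter I]{Lan}. The form
\[
\|\nu\|^2=\iint\log\frac{4R}{|x-y|}\,d\nu(x)\,d\nu(y)
\]
is positive definite on differences of measures of finite energy on $[-R,R]$. The completion $\mathcal E$ of this space is a separable Hilbert space, in which the measures with continuous potentials span a dense subspace. The positive measures form a closed cone. For a norm-bounded sequence in this cone, weak convergence in $\mathcal E$ is equivalent to weak convergence of measures.

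By (\ref{eq:thouless}) and the inequality $\Gamma_W\geq0$,
\begin{equation}\label{eq:kappapot}
\int u(E-x)\,d\kappa(x)\leq\Gamma_W(E+i).
\end{equation}
Thus $\kappa_X$ has bounded potential and finite energy, and the supremum in the theorem is positive.

For open $G\subset\mathbb R$, let $\mathcal C(G)$ be the closure in $\mathcal E$ of the set of measures of finite energy which are absolutely continuous with respect to $\kappa_X|_G$. It is a closed convex cone, hence weakly closed. We need two observations, valid for open sets $G$ and $O$.
\begin{enumerate}
\item[(i)] If $\nu$ has finite energy, the measures $h\nu$ with $0\leq h\in C_c(O)$ are dense among the measures $\nu'\ll\nu|_O$ of finite energy. This follows by truncating the density of $\nu'$, approximating it boundedly almost everywhere, and using dominated convergence.
\item[(ii)] If $\nu\in\mathcal C(G)$, then $\mathcal C(G\cap O)$ contains every $\nu'\ll\nu|_O$ of finite energy. Indeed, multiplication by $0\leq h\in C_c(O)$ preserves both weak convergence of measures and boundedness of energies. So $h\nu\in\mathcal C(G\cap O)$, and (i) applies.
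\end{enumerate}
Consider the open sets
\[
G_{\delta,q}(\omega)=\{E\in\mathbb R:\ s_W(\Phi_{N,\omega}(E))<e^{\delta N}\text{ for some }N\geq q\}.
\]

\begin{prop}\label{p:cone}
Let $\delta>0$. Almost surely, for every $q\geq1$, the cone $\mathcal C(G_{2\delta,q}(\omega))$ contains a measure equivalent to $\kappa_X$.
\end{prop}

The theorem follows from this by successive re-distribution of mass, a scheme used by Kleptsyn and Quintino \cite{KQ}. By the proposition and (ii), almost surely $\mathcal C(O)=\mathcal C(O\cap G_{1/p,p})$ for all open $O$ and all integers $p\geq1$. Let $\nu^0\ll\kappa_X$ be a probability measure of finite energy, let $\epsilon>0$, and put $O_0=\mathbb R$. Using (i), choose inductively $0\leq h_p\in C_c(O_{p-1}\cap G_{1/p,p})$ so that
\[
\nu^p=h_p\kappa_X\quad\text{satisfies}\quad\|\nu^p-\nu^{p-1}\|\leq2^{-p}\epsilon,
\]
and put $O_p=\{h_p>0\}$. The limit of $\nu^p$ is a measure at distance at most $\epsilon$ from $\nu^0$. It is supported on the compact set $X\cap\bigcap_p\supp h_p\subset X\cap\Lambda_\omega$. As $\epsilon\to0$, its mass and energy tend to those of $\nu^0$. Hence $\capa(X\cap\Lambda_\omega)\geq e^{-I(\nu^0)}$, as required.

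It remains to prove Proposition~\ref{p:cone}. We spread the spectral measures along $\kappa_X$ on exponentially short intervals. We then show that the resulting measures have bounded energy, and that a definite part of their mass lies in $G_{\delta,q}$.

\paragraph{Spectral measures}
Let $\tau_j=\frac12(\sigma_j+\sigma_{j+1})|_X$, so that $\tau_j(X)\leq W$ and $\mathbb E\tau_j=\kappa_X$. Let $\mathbf m$ be the $2W\times2W$ matrix spectral measure of $H$ at the sites $(1,0)$. The recurrence defining $H$ gives the standard identity
\begin{equation}\label{eq:matrix}
2\tau_j(dE)=\tr\big[\Phi_j(E)\,\mathbf m(dE)\,\Phi_j(E)^*\big]\qquad(E\in X,\ j\geq0).
\end{equation}
Applying it to the shifts of $\omega$, we see that all the $\tau_j$, $j\in\mathbb Z$, are equivalent, and that the functions $\ell_j=\log(d\tau_j/d\tau_0)$ satisfy $|\ell_j-\ell_{j-1}|\leq2\beta_j$. For $j\geq1$, let $\tilde\tau_j$ be the restriction of $\tau_j$ to the set
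\[
\{E:\ \ell_m(E)\geq-\eta m\text{ for all }0\leq m\leq j\}.
\]
Fix $\delta>0$ and an integer $A$ with $A\log2\geq b\lceil2b/\delta\rceil$.

\begin{lemma}\label{l:dips}
Almost surely, for every $q$, the set $K=X\setminus G_{\delta,q}$ has closed subsets $K_m$ such that $\kappa(K_m)\to0$ and, for every $m$,
\[
\sum_{j\geq1}\tilde\tau_j\{E:\dist(E,K\setminus K_m)\leq2^{-Aj}\}<\infty.
\]
\end{lemma}

\begin{proof}
We begin with the usual argument for the convergence of contracting subspaces (cf.\ \cite[Section 2]{GS}). For $E\in K$ and $N\geq q$, let $P_N(E)$ be the orthogonal projection onto the span of the first $W$ right singular vectors of $\Phi_N(E)$. Since $s_W=s_{W+1}^{-1}\geq e^{\delta N}$, it is continuous on $K$, and
\begin{equation}\label{eq:proj}
\|P_Nv\|\leq e^{-\delta N}\|\Phi_Nv\|,\qquad\|\Phi_N(\mathbbm 1-P_N)\|\leq e^{-\delta N}.
\end{equation}
Therefore $\|P_N-P_{N+1}\|=\|P_N(\mathbbm 1-P_{N+1})\|\leq e^{\beta_{N+1}-2\delta N}$. As $\beta_N=o(N)$ almost surely, $P_N$ converges uniformly on $K$ to a projection $P$. Define
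\[
K_m=\{E\in K:\ \|\Phi_m(E)(\mathbbm 1-P(E))\|\geq\tfrac14e^{-\eta m/2}\}.
\]
By the theorems of Oseledets and Fubini, almost surely for $\kappa$-almost every $E\in X$ there is a $W$-dimensional space of vectors $v$ with $\limsup\frac1m\log\|\Phi_m(E)v\|\leq-\eta$. If $E\in K$, this space is $\ker P(E)$ by (\ref{eq:proj}), and hence $E\notin K_m$ for large $m$. Thus $\kappa(K_m)\to0$.

Now fix $m$, let $j\geq m$ be large, and put $N=j\lceil2b/\delta\rceil$. Suppose that $E'\in X$ and $E\in K\setminus K_m$ satisfy $|E-E'|\leq2\cdot2^{-Aj}$. By the ergodic theorem and the choice of $A$,
\[
\|\Phi_N(E)-\Phi_N(E')\|\leq Ne^{\beta_1+\dots+\beta_N}|E-E'|\leq2.
\]
Let $C_m=\max_X\|\Phi_m\|$. Splitting $v$ by means of $P_N(E)$ and using (\ref{eq:proj}), we obtain
\[
\begin{split}
\|\Phi_m(E')v\|&\leq\big(\tfrac14e^{-\eta m/2}+o(1)\big)\|v\|+C_me^{-\delta N}\big(\|\Phi_N(E')v\|+2\|v\|\big)\\
&\leq\tfrac12e^{-\eta m/2}\|v\|+C_me^{-2bj}\|\Phi_N(E')v\|,
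\end{split}
\]
where the $o(1)$ is uniform in $E$ and $E'$ as $j\to\infty$.

Let $B_j$ be the set of $E'\in X$ with $\dist(E',K\setminus K_m)\leq2^{-Aj}$ and $\ell_m(E')\geq-\eta m$. Squaring the last inequality and using (\ref{eq:matrix}), we get
\[
e^{-\eta m}\tau_0(B_j)\leq\tau_m(B_j)\leq\tfrac12e^{-\eta m}\tau_0(B_j)+2WC_m^2e^{-4bj}.
\]
Hence $\tau_j(B_j)\leq e^{2bj}\tau_0(B_j)=O(e^{-2bj})$, which is summable.
\end{proof}

\paragraph{Spreading the spectral measures}
For $k\geq0$, partition $\mathbb R$ into dyadic intervals of length $r_k=2^{-A2^k}$, and let $J_k(x)$ be the one containing $x$. For a measure $\lambda$, write
\[
U_n\lambda(x)=\sum_{k\geq n}2^k\lambda(J_k(x)).
\]
Fix an integer $M\geq1$. We claim that for every $n$ there are a deterministic measure $\lambda_n\ll\kappa_X$ and a function $0\leq g_n\leq1$ such that
\begin{equation}\label{eq:weights}
U_n\lambda_n\leq M\text{ everywhere},\qquad(U_n\kappa_X)\lambda_n=g_n\kappa_X,\qquad\int(1-g_n)\,d\kappa_X\leq\frac WM.
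\end{equation}
Indeed, $U_n\kappa_X$ is finite by (\ref{eq:kappapot}), and is positive $\kappa_X$-almost everywhere. Let $\lambda=\kappa_X/U_n\kappa_X$, let $g_n$ be the indicator of $\{U_n\lambda\leq M\}$, and let $\lambda_n=g_n\lambda$. The second property is immediate. The third follows from $\int U_n\lambda\,d\kappa_X=\int U_n\kappa_X\,d\lambda\leq W$. For the first, suppose that $l\geq n$ and $\lambda_n(J_l(x))>0$. Then $J_l(x)$ contains a point $x'$ with $g_n(x')=1$, and $\sum_{k=n}^l2^k\lambda_n(J_k(x))\leq U_n\lambda(x')\leq M$.

Now put $\Theta_k=\sum_{j=1}^{2^k}\tau_j$ and define the random measure
\[
\nu_n(dx)=\sum_{k\geq n}\Theta_k(J_k(x))\,\lambda_n(dx).
\]
By (\ref{eq:weights}), $\mathbb E\nu_n=g_n\kappa_X$. Define $\tilde\nu_n\leq\nu_n$ in the same way, with $\tilde\tau_j$ in place of $\tau_j$. Since $\lambda_n(J_k(x))\leq M2^{-k}$ for $k\geq n$, and $r_k\leq2^{-Aj}$ for $j\leq2^k$, Lemma~\ref{l:dips} implies that almost surely, for all $q$ and $m$,
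\begin{equation}\label{eq:small}
\tilde\nu_n(K\setminus K_m)=O(2^{-n}),\qquad n\to\infty.
\end{equation}

\begin{lemma}\label{l:mean}
There is $c>0$ such that, for every continuous $\phi\geq0$ on $X$ and every bounded random variable $\xi$, as $n\to\infty$,
\[
\mathbb E\Big[\xi\int\phi\,d\nu_n\Big]=\mathbb E\xi\int\phi g_n\,d\kappa_X+o(1),\qquad
\mathbb E\int\phi\,d\tilde\nu_n\geq c\int\phi g_n\,d\kappa_X-o(1).
\]
\end{lemma}

\begin{proof}
Let $w_k(E)=2^k\int_{J_k(E)}\phi\,d\lambda_n$. By (\ref{eq:weights}),
\[
\sum_{k\geq n}w_k\leq M\max\phi,\qquad\sum_{k\geq n}\int w_k\,d\kappa_X=\int\phi g_n\,d\kappa_X.
\]
We have $\int\phi\,d\nu_n=\sum_{k\geq n}2^{-k}\int w_k\,d\Theta_k$, so stationarity gives
\[
\mathbb E\Big[\xi\int\phi\,d\nu_n\Big]=\sum_{k\geq n}\mathbb E\Big[\xi_k\int w_k\,d\tau_0\Big],\qquad\xi_k=2^{-k}\sum_{j=1}^{2^k}\xi\circ\mathbf T^{-j}.
\]
The first assertion follows, since $\mathbb E\sup_{k\geq n}|\xi_k-\mathbb E\xi|\to0$ by the ergodic theorem.

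For the second we use the argument of Pliss \cite{Pl}. Call $a<0$ a record for $(\omega,E)$ if $\ell_a+\eta a\leq\ell_{a'}+\eta a'$ for all $a\leq a'\leq0$. Let $Z_N$ be the number of records in $[-N,-1]$. By stationarity,
\begin{equation}\label{eq:records}
\mathbb E\int\phi\,d\tilde\nu_n=\sum_{k\geq n}\mathbb E\int2^{-k}Z_{2^k}\,w_k\,d\tau_0.
\end{equation}
Since $\int e^{\ell_{-N}}d\tau_0\leq W$, the Borel--Cantelli lemma gives $\ell_{-N}\leq2\log N$ for large $N$, almost everywhere with respect to $\mathbb P(d\omega)\tau_{0,\omega}(dE)$. As $a$ goes down from $0$, the running minimum of $\ell_a+\eta a$ decreases only at records, and then by at most $2\beta_{a+1}+\eta$. Thus, for any $L>0$ and large $N$,
\[
\eta N-2\log N\leq LZ_N+\sum_{a=-N}^{-1}(2\beta_{a+1}+\eta-L)_+.
\]
Choose $L$ with $\mathbb E(2\beta_0+\eta-L)_+\leq\eta/2$, and put $c=\eta/(4L)$. Then almost everywhere $Z_N\geq cN$ for all large $N$. Hence the set of $(\omega,E)$ with $Z_{2^k}<c2^k$ for some $k\geq n$ has measure $o(1)$, and (\ref{eq:records}) gives the result.
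\end{proof}

\begin{lemma}\label{l:energy}
Let $B>0$, and let $\Omega_B$ be the event that $\sum_{|j|\leq N}\beta_j\leq BN$ for all $N\geq1$. Then $\sup_n\mathbb E\,\mathbbm 1_{\Omega_B}\|\nu_n\|^2<\infty$.
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $n$ or $l$. Put $[\nu,\nu']=\int U_0\nu\,d\nu'$; this form is symmetric. We have $\log(4R/|x-y|)\leq C+C\sum_{p\geq0}2^p\mathbbm 1_{|x-y|\leq r_p}$, and
\[
(\nu\times\nu)\{|x-y|\leq r_p\}\leq3\int\nu(J_p(x))\,d\nu(x).
\]
Hence $\|\nu\|^2\leq C[\nu,\nu]$ for positive measures on $X$.

Expand $[\nu_n,\nu_n]$ as a sum over pairs $(k,l)$; by symmetry it suffices to treat $n\leq k\leq l$. In the expectation of the $(k,l)$ term, replace $\omega$ with $\mathbf T^s\omega$ and average over $0\leq s<2^l$. Since $\Theta_l\circ\mathbf T^s\leq\Theta_{l+1}$ and $\sum_s\Theta_k\circ\mathbf T^s\leq2^k\Theta_{l+1}$, we obtain
\begin{equation}\label{eq:second}
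\mathbb E\,\mathbbm 1_{\Omega_B}[\nu_n,\nu_n]\leq2\sum_{l\geq n}\mathbb E\,\mathbbm 1_{\Omega_{B,l}}\int U_0\theta_l(y)\,\Theta_{l+1}(J_l(y))\,d\lambda_n(y),
\end{equation}
where
\[
\Omega_{B,l}=\bigcup_{0\leq s<2^l}\mathbf T^{-s}\Omega_B,\qquad\theta_l(dx)=\sum_{k=n}^l2^{k-l}\,\Theta_{l+1}(J_k(x))\,\lambda_n(dx).
\]
On $\Omega_{B,l}$ we have $\sum_{j=1}^{2^{l+2}}\beta_j\leq B2^{l+2}$. Also $\Theta_{l+1}\leq\Sigma_{2^{l+2}}$, and
\[
\sum_{p=0}^l2^p\mathbbm 1_{J_p(y)}(x)\leq C\log\frac{|y+i-x|}{|y+ir_l-x|}.
\]
Therefore (\ref{eq:pot}) yields, on $\Omega_{B,l}$ and for $y\in X$,
\begin{equation}\label{eq:dyadic}
2^{-l}\sum_{p=0}^l2^p\,\Theta_{l+1}(J_p(y))\leq C.
\end{equation}
Now
\[
U_0\theta_l(y)=2^{-l}\sum_{p\geq0}\sum_{k=n}^l2^{p+k}\int_{J_p(y)}\Theta_{l+1}(J_k(x))\,d\lambda_n(x).
\]
For $p\leq k$, the integral equals $\int_{J_p(y)}\lambda_n(J_k(x))\,d\Theta_{l+1}(x)$, and we sum over $k$ first. For $p>k$, it equals $\Theta_{l+1}(J_k(y))\lambda_n(J_p(y))$, and we sum over $p$ first. As $U_n\lambda_n\leq M$, each of the two parts is at most $M$ times the left-hand side of (\ref{eq:dyadic}). Thus the right-hand side of (\ref{eq:second}) is at most
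\[
CM\sum_{l\geq n}\int2^{l+1}\kappa_X(J_l(y))\,d\lambda_n(y)=2CM\int g_n\,d\kappa_X\leq2CMW.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cone}]
Choose $B$ with $\mathbb P(\Omega\setminus\Omega_B)\leq c/2$. By Lemma~\ref{l:energy}, the sequences $\mathbbm 1_{\Omega_B}\nu_n$ and $\mathbbm 1_{\Omega_B}\tilde\nu_n$ are bounded in the Hilbert space $L_2(\Omega\to\mathcal E)$. Pass to a subsequence along which both converge weakly, and along which $g_n\to g$ weakly in $L_2(\kappa_X)$. Then $0\leq g\leq1$ and $\kappa_X\{g=0\}\leq W/M$. By Lemma~\ref{l:mean}, applied to continuous potentials $\phi$, the limit of the first sequence is $\mathbbm 1_{\Omega_B}g\kappa_X$.

By Mazur's lemma, there are convex combinations $(\nu_n',\tilde\nu_n')$ of the pairs $\mathbbm 1_{\Omega_B}(\nu_{n'},\tilde\nu_{n'})$, with $n'\geq n$ in the subsequence, which converge to the weak limit both in norm and almost surely. Since $0\leq\tilde\nu_n'\leq\nu_n'$, the limit of $\tilde\nu_n'$ has the form $\tilde g(\omega,\cdot)\kappa_X$ with $0\leq\tilde g\leq1$. Applying both parts of Lemma~\ref{l:mean}, the first with $\xi=\mathbbm 1_{\Omega\setminus\Omega_B}$, we find that
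\begin{equation}\label{eq:positive}
\mathbb E\,\tilde g(\cdot,E)\geq\tfrac c2\,g(E)\qquad\text{for $\kappa_X$-almost every $E$.}
\end{equation}

Fix $q$. As the sets $K_m$ are closed, (\ref{eq:small}) gives almost surely
\[
\limsup_{n\to\infty}\tilde\nu_n'(K)\leq\limsup_{n\to\infty}\nu_n'(K_m)\leq\kappa(K_m)
\]
for every $m$. So $\tilde\nu_n'(K)\to0$. The restrictions of $\tilde\nu_n'$ to $G_{\delta,q}$ therefore have bounded energies and the same weak limit as $\tilde\nu_n'$. We conclude that almost surely
\[
\tilde g(\omega,\cdot)\kappa_X\in\mathcal C(G_{\delta,q}(\omega))\qquad\text{for all }q.
\]

Given $a\geq0$ and $q$, the inequality $s_W(\Phi_{N+a,\omega})\leq s_W(\Phi_{N,\mathbf T^a\omega})\|\Phi_{a,\omega}\|$ shows that $X\cap G_{\delta,q'}(\mathbf T^a\omega)\subset G_{2\delta,q}(\omega)$ for large $q'$. Hence almost surely every cone $\mathcal C(G_{2\delta,q}(\omega))$ contains the measure
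\[
\sum_{a\geq0}2^{-a}\,\tilde g(\mathbf T^a\omega,\cdot)\,\kappa_X.
\]
By (\ref{eq:positive}), ergodicity and Fubini's theorem, its density is almost surely positive outside a set of $\kappa_X$-measure at most $W/M$. Adding these measures over $M=1,2,\dots$ with weights $2^{-M}$, we obtain a measure in the cone which is equivalent to $\kappa_X$.
\end{proof}

\section{Proof of Corollary~\ref{cor:anderson}}

We use the classical facts that, in this setting, $S=[-2,2]+\supp V_0$, the Lyapunov exponent is positive and continuous, and $\kappa(J)\leq C|J|^\alpha$ for some $\alpha\in(0,1]$ and all intervals $J$. The last one is due to Le Page \cite{LeP}; see \cite{CL} for all three.

Take $X=S$ in the notation of Section~\ref{s:cap}. We first show that $\mathcal C(\mathbb R)$ contains the arcsine measure on $[v-2,v+2]$ for each $v\in\supp V_0$. For $\epsilon>0$, let
\[
\kappa_{\epsilon,n}=\frac1n\,\mathbb E\big[\Sigma_n\ \big|\ |V_j-v|\leq\epsilon\text{ for }1\leq j\leq n\big].
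\]
Then $\kappa_{\epsilon,n}\leq e^{C_\epsilon n}\kappa$ for some $C_\epsilon>0$. With $y=e^{-C_\epsilon n/\alpha}$, write
\[
u(E-x)=\log\frac{|E+i-x|}{|E+iy-x|}+\log\frac{|E+iy-x|}{|E-x|}.
\]
By (\ref{eq:pot}), the $\kappa_{\epsilon,n}$-integral of the first term is bounded uniformly in $n$ and $E\in S$. The integral of the second term is at most $Ce^{C_\epsilon n}y^\alpha=C$. So the energies of $\kappa_{\epsilon,n}$ are bounded in $n$.

By (\ref{eq:res}), as $n\to\infty$ these measures converge weakly to the density of states $\kappa_\epsilon$ of the Anderson model whose single-site law is conditioned on $|V_0-v|\leq\epsilon$. Hence $\kappa_\epsilon\in\mathcal C(\mathbb R)$. By (\ref{eq:kappapot}) for the conditioned model, the energies of $\kappa_\epsilon$ are bounded uniformly in $\epsilon$. As $\epsilon\to0$, the measures $\kappa_\epsilon$ converge to the density of states of the constant potential $v$, which is the arcsine measure.

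Summing over a countable dense set of $v$ with summable positive weights, we find in $\mathcal C(\mathbb R)$ a measure equivalent to the Lebesgue measure on $S$. Let $I\subset S$ be a non-degenerate closed interval. By observation (ii), applied to the interior of $I$, the equilibrium measure of $I$ is a limit in $\mathcal E$ of measures absolutely continuous with respect to $\kappa|_I$. Theorem~\ref{thm:cap} with $X=I$ now gives $\capa(\Lambda_\omega\cap I)=\capa I$ almost surely. This holds simultaneously for all $I$ with rational endpoints, and hence, by monotonicity, for all intervals in $S$. \qed

\begin{thebibliography}{99}
\bibitem{CL} R.~Carmona, J.~Lacroix, \emph{Spectral theory of random Schr\"odinger operators}, Birkh\"auser, 1990.
\bibitem{CS} W.~Craig, B.~Simon, Subharmonicity of the Lyaponov index, Duke Math.\ J.\ 50 (1983), 551--560.
\bibitem{CS2} W.~Craig, B.~Simon, Log H\"older continuity of the integrated density of states for stochastic Jacobi matrices, Comm.\ Math.\ Phys.\ 90 (1983), 207--218.
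\bibitem{FK} H.~Furstenberg, H.~Kesten, Products of random matrices, Ann.\ Math.\ Statist.\ 31 (1960), 457--469.
\bibitem{Gar} A.~M.~Garsia, A simple proof of E.~Hopf's maximal ergodic theorem, J.\ Math.\ Mech.\ 14 (1965), 381--382.
\bibitem{GS} I.~Goldsheid, S.~Sodin, Sets of non-Lyapunov behaviour for scalar and matrix Schr\"odinger cocycles, Int.\ Math.\ Res.\ Not., doi:10.1093/imrn/rnad206. Numbering refers to arXiv:2211.03864.
\bibitem{GK} A.~Gorodetski, V.~Kleptsyn, Parametric Furstenberg theorem on random products of $SL(2,\mathbb R)$ matrices, Adv.\ Math.\ 378 (2021), 107522.
\bibitem{KQ} V.~Kleptsyn, F.~Quintino, Phase transition of capacity for the uniform $G_\delta$-sets, arXiv:1910.07653.
\bibitem{Lan} N.~S.~Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.
\bibitem{LeP} \'E.~Le Page, R\'epartition d'\'etat d'un op\'erateur de Schr\"odinger al\'eatoire, in: Probability measures on groups VII, Lecture Notes in Math.\ 1064, Springer, 1984, 309--367.
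\bibitem{Loy} R.~M.~Loynes, The stability of a queue with non-independent inter-arrival and service times, Proc.\ Cambridge Philos.\ Soc.\ 58 (1962), 497--520.
\bibitem{Pl} V.~A.~Pliss, On a conjecture of Smale, Differ.\ Uravn.\ 8 (1972), 268--282.
\bibitem{Q} F.~Quintino, Logarithmic capacity of random $G_\delta$-sets, arXiv:2012.01593.
\bibitem{Simon} B.~Simon, Equilibrium measures and capacities in spectral theory, Inverse Probl.\ Imaging 1 (2007), 713--772.
\bibitem{So} S.~Sodin, On the Hausdorff measure of sets of non-Lyapunov behaviour, and a Jarn\'ik-type theorem for random Schr\"odinger operators, arXiv:2112.14662.
\bibitem{WZZ} Z.~Wang, B.~Zhang, Q.~Zhou, The ultimate Ishii--Pastur theorem for whole-line ergodic block Jacobi operators, arXiv:2607.25808.
\end{thebibliography}

\end{document}
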